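\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}
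\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title{A short proof of counting and equidistribution for quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesesvre counted by analytic conductor the automorphic representations of the projective unit group of a division quaternion algebra, and showed that they equidistribute. We give a short proof of both results, over every number field and with the same error terms. The geometric side of the trace formula is bounded by counting fixed points on a finite projective line. A change of spectral variable lets us treat the complementary series together with the tempered spectrum. Neither orbital integrals nor Sauvageot's density theorem are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Landscape}

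Fix a number field $F$ of degree $d$, with integers $\OO$ and adeles $\A$. Let $B$ be a division quaternion algebra over $F$, ramified at the set of places $R$, and let $G$ be the quotient of $B^\times$ by its center. The infinite-dimensional irreducible automorphic representations of $G(\A)$ form the \emph{universal family} $\cA(G)$. They are ordered by the analytic conductor $c(\pi)$ that Iwaniec and Sarnak \cite{IS} attach to their transfer to $\GL(2)$. Put
\[
\cA(Q)=\{\pi\in\cA(G): c(\pi)\leqslant Q\},\qquad N(Q)=\#\cA(Q).
\]
The size and the distribution of $\cA(Q)$ were determined by Lesesvre \cite{Les}, building on the work of Brumley and Mili\'cevi\'c \cite{BM} on $\GL(n)$. The purpose of this article is to prove his theorems directly from classical facts about $\GL(2)$.

\subsection{Counting law for the universal family}

Let $\delta_F=2/(d+1)$ and $\varepsilon>0$, and set
\[
\cE(Q)=\begin{cases}
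Q^{1+\varepsilon}&\text{if $B$ is totally definite and $F=\Q$,}\\
Q^{2-\delta_F}&\text{if $B$ is totally definite and $F\neq\Q$,}\\
Q^2/\log Q&\text{if $B$ is not totally definite.}
\end{cases}
\]

\begin{theorem}[{Counting law, \cite[Theorem 2]{Les}}]\label{thm:count}
For $Q\geqslant2$ we have $N(Q)=CQ^2+O(\cE(Q))$, where $C>0$ is given by \eqref{eq:mu}.
\end{theorem}

\subsection{Equidistribution of the universal family}

Give each unitary dual $\widehat G_v$ its Fell topology and its Plancherel measure $\mathrm d\pi_v$, and give $\widehat\Pi=\prod_v\widehat G_v$ the product topology. Write $\zeta^\star(1)$ for the residue of the Dedekind zeta function and $\zeta_v$ for its Euler factors, with $\zeta_v=1$ at infinite places. Define
\begin{equation}\label{eq:mu}
\mu=\zeta^\star(1)\bigotimes_v\frac{\mathrm d\pi_v}{\zeta_v(1)\,c(\pi_v)^2},\qquad V=\vol(G(F)\backslash G(\A)),\qquad C=\tfrac12V\|\mu\|.
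\end{equation}
The total mass $\|\mu\|$ is finite and positive by Section \ref{sec:conv}.

\begin{theorem}[{Equidistribution, \cite[Theorem 3]{Les}}]\label{thm:equi}
For every set $X\subseteq\widehat\Pi$ whose boundary is $\mu$-null,
\[
\frac{\#\{\pi\in\cA(Q):\pi\in X\}}{N(Q)}\longrightarrow\frac{\mu(X)}{\|\mu\|}\qquad\text{as }Q\to\infty .
\]
\end{theorem}

In \cite{Les} the set $X$ is also assumed open and relatively quasi-compact, which we do not need. Both theorems follow from a weighted count, Theorem \ref{thm:main}, which also contains the quantitative statement \cite[Theorem 5]{Les}. The Sato--Tate corollary of \cite{Les} is recovered as well.

\begin{corollary}\label{cor:ST}
As $N\p\to\infty$, the projection of $\mu/\|\mu\|$ to $\widehat G_\p$ concentrates on unramified representations, and its image under the normalized Hecke eigenvalue $x\in[-2,2]$ tends to $\frac1\pi\sqrt{1-x^2/4}\dd x$.
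\end{corollary}

\subsection{Method and earlier work}

We keep the frame of \cite{Les}: a trace formula at each level $\q$, Casselman's sieve for newforms, and Landau's ideal count for the main term. From \cite{BM} we take the idea of letting the archimedean support grow like $\log N\q$. The proof in \cite{Les} then needs bounds for orbital integrals, centralizer volumes and supercuspidal characters, the theorems of Sauvageot \cite{Sau} and Clozel--Delorme \cite{CD}, and the estimates of \cite{BM} for the smoothing error and the complementary spectrum. Three observations replace all of these.
\begin{itemize}
\item[(i)] It is unnecessary to sort the geometric side into conjugacy classes. An element $\gamma\neq1$ enters through its number of fixed points on $\PP^1(\OO/\n)$, which Hensel's lemma bounds. No saving in the spectral parameters is required.
\item[(ii)] If the spherical dual is parametrized by the square root of the Casimir eigenvalue, the complementary series lies on the real line. An elementary smoothing inequality then handles the whole unitary spectrum at once.
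\item[(iii)] The conductor of $\cA(G)$ is constant or monotone on the pieces of an explicit partition of the local duals. On these pieces the Weierstrass theorem does the work of the density principle.
\end{itemize}

The individual tools are known. Direct estimates of the kernel go back to DeGeorge and Wallach \cite{DW}, and fixed point counts are used for general congruence covers in \cite{7s}. Our archimedean test functions combine the wave kernel method of \cite{CGT} with differences of $K$-types, a familiar device for $\GL(2)$; see for instance \cite{Palm}. Lemma \ref{lem:smooth} adapts the majorants of Colzani, Gigante and Travaglini \cite{Col}. A different simplification is due to Brumley, Lesesvre and Mili\'cevi\'c \cite{BLM}. It gives a power saving for $\GL(2)$ over $\Q$, but requires an archimedean conductor that is analytic in the spectral parameter, and so excludes that of Iwaniec and Sarnak.

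\subsection{Organization of this article}

Section \ref{sec:ground} describes the local duals and reduces Theorems \ref{thm:count} and \ref{thm:equi} to Theorem \ref{thm:main}. Section \ref{sec:trace} proves the trace estimate, and Section \ref{sec:test} builds the test functions. Section \ref{sec:final} passes to sharp counts and sums over levels. Corollary \ref{cor:ST} is proved in Section \ref{sec:ST}.

\section{Groundwork}\label{sec:ground}

\subsection{Conductors and measures}

We use the Jacquet--Langlands correspondence \cite[\S\S14--16]{JL} in the following form. Each $\pi\in\cA(G)$ occurs once in $L^2(G(F)\backslash G(\A))$, and $\pi_v$ is infinite-dimensional for $v\notin R$. The rest of this space is spanned by the $\chi\circ\mathrm{nrd}$, with $\chi$ a Hecke character and $\chi^2=1$. For $v\in R$, the dual of the compact group $G_v$ is in bijection with the discrete series of $\PGL_2(F_v)$, and formal degrees agree up to a constant. Conductors at $v\in R$ are defined through this bijection, and $c(\pi)=\prod_vc(\pi_v)$.

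At a finite place $\p$ write $q=N\p$. An infinite-dimensional irreducible representation of $\PGL_2(F_\p)$ has conductor $c(\pi_\p)=q^i$, where $i$ is characterized by Casselman's formula \cite{Cas}
\begin{equation}\label{eq:cas}
\dim\pi_\p^{K_0(\p^j)}=\max(0,\,j-i+1),\qquad j\geqslant0 .
\end{equation}
At an infinite place put $d_v=[F_v:\R]$. If $L(s,\pi_v)=\Gamma_{F_v}(s+s_1)\Gamma_{F_v}(s+s_2)$, then
\[
c(\pi_v)=(1+|s_1|)^{d_v}(1+|s_2|)^{d_v}.
\]
The formula displayed in \cite{Les} is the real one. At complex places the exponent $d_v=2$ is needed for $\mu$ to be finite.

For finite $\p\notin R$, the Haar measure gives volume one to $K_\p=\PGL_2(\OO_\p)$. The choice at the other places does not affect $V\mu$. We write $\widehat f(\pi)=\tr\pi(f)$.

\subsection{Spectral data}\label{sec:data}

Let $P_v\subseteq\widehat G_v$ be the whole dual if $v\in R$, and the set of infinite-dimensional classes otherwise. We partition $P_v$ into \emph{series}, using the classification in \cite{Bump,Knapp}. Each representation at a place of $R$, and each square-integrable representation at a split place, is a series by itself. The other elements of $P_v$ are irreducible normalized inductions $I(\chi)\simeq I(\chi^{-1})$ of characters $\chi$ of $F_v^\times$.

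\subsubsection*{Split finite places}
Group the $I(\chi)$ according to the restriction of $\chi^{\pm1}$ to $\OO_\p^\times$, and fix a uniformizer $\varpi$. If $\chi^2$ is unramified, the series is the interval $|x|<q^{1/2}+q^{-1/2}$, with $x=\chi(\varpi)+\chi(\varpi)^{-1}$. Otherwise, once one of the two restrictions is chosen, it is the unit circle, with coordinate $z=\chi(\varpi)$. A \emph{polynomial} on a series means a polynomial in $x$, a Laurent polynomial in $z$, or a constant if the series is a point. The conductor is constant on each series.

\subsubsection*{Split infinite places}
Each series has an \emph{index} $k\geqslant0$, equal to $0$ in the first line of the table below. Here $\ell\in\{0,1\}$, and $\Omega$ is the suitably normalized Casimir element. The Plancherel measure is given up to constants and lives on real $t$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
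F_v&\text{series}&t&\Omega(\pi)&u&\mathrm d\pi&s_1,s_2\\\hline
\R&I(\sgn^\ell|\cdot|^{it})&\R_{\geqslant0}\cup i(0,\frac12)&\frac14+t^2&\sqrt{\Omega(\pi)}&t\tanh(\pi t)\dd t&\ell\pm it\\
\R&D_{2k},\ k\geqslant1&0&k-k^2&0&2k-1&k\pm\frac12\\
\C&I(|z|^{it}),\ k=0&\R_{\geqslant0}\cup i(0,1)&1+t^2&\sqrt{\Omega(\pi)}&t^2\dd t&\pm\frac{it}2\\
\C&I((z/|z|)^k|z|^{it}),\ k\geqslant1&\R&1+t^2-k^2&t&(k^2+t^2)\dd t&\frac{k\pm it}2
\end{array}
\]
For the discrete series $D_{2k}$, the values $t=u=0$ are a convention. The other series are called \emph{continuous}. On them $u$ is a \emph{real} coordinate, ranging over $(0,\infty)$ if $k=0$ and over $\R$ if $k\geqslant1$. At a complex place there is a second Casimir element $\Omega'$, acting by $kt$. The table shows that
\begin{gather}
c(\pi)\asymp(1+k+|u|)^{2d_v},\quad\text{and $c$ is monotone in $u$ on each $(\tfrac n2,\tfrac{n+1}2]$, $n\in\mathbf Z$};\label{eq:c}\\
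\mathrm d\pi\ll c(\pi)\dd u,\qquad\int_{k,\,|t|\leqslant T}\mathrm d\pi\ll T^{2d_v}\quad(T\geqslant1),\label{eq:pl}
\end{gather}
where $\mathrm du$ is a unit mass for $D_{2k}$. We use nothing else about the archimedean conductor.

Let $K_v$ be the standard maximal compact subgroup. For $v$ complex, let $\sigma_j$ be its irreducible representation of dimension $2j+1$. For $v$ real, let $\sigma_0=1\oplus\sgn$, and for $j\geqslant1$ let $\sigma_j$ be the irreducible representation with weights $\pm2j$. Then
\begin{equation}\label{eq:Ktypes}
\dim\operatorname{Hom}_{K_v}(\sigma_j,\pi)=\mathbf 1_{j\geqslant k(\pi)},\qquad\pi\in P_v,
\end{equation}
and the constituent of $\sigma_0$ that occurs in $I(\sgn^\ell|\cdot|^{it})$ is $\sgn^\ell$.

At every place, topologize $P_v$ as the disjoint union of its series, each with the topology of its coordinate. This space is locally compact and second countable. The inclusion $P_v\to\widehat G_v$ is continuous, since the matrix coefficients of $I(\chi)$ vary continuously with $\chi$. The product $P=\prod_vP_v$ contains $\cA(G)$ and carries $\mu$.

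\subsection{Convergence of $\mu$}\label{sec:conv}

Let $\psi(\n)=\#\PP^1(\OO/\n)$. Let $\tau_2$ be the divisor function on ideals and $\lambda_2$ its inverse for Dirichlet convolution, and put $M=\lambda_2\star\psi$. Then
\begin{equation}\label{eq:M}
\sum_{j\geqslant0}\frac{M(\p^j)}{q^{js}}=\frac{(1-q^{-s})^2(1+q^{-s})}{1-q^{1-s}}=\frac{\zeta_\p(s-1)}{\zeta_\p(s)\zeta_\p(2s)},
\end{equation}
and expanding gives $0\leqslant M(\q)\leqslant N\q$.

\begin{lemma}\label{lem:conv}
For every place $v$ and every $s>1$, the integral $\int c(\pi_v)^{-s}\dd\pi_v$ converges. At a split finite place it equals \eqref{eq:M}.
\end{lemma}

\begin{proof}
On $\PGL_2(F_\p)$, Plancherel inversion for $\psi(\p^j)\mathbf 1_{K_0(\p^j)}$ reads $\psi(\p^j)=\int\dim\pi^{K_0(\p^j)}\dd\pi$. By \eqref{eq:cas}, the representations of conductor $q^j$ therefore have mass $M(\p^j)$. At split infinite places use \eqref{eq:c} and \eqref{eq:pl}. For $v\in R$, the integral is bounded by a multiple of the one for $\PGL_2(F_v)$.
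\end{proof}

From now on $\Sigma$ is a finite set of places containing $R$ and the infinite places. By Lemma \ref{lem:conv}, $\mu$ is a finite nonzero measure whose projection to $P_\Sigma=\prod_{v\in\Sigma}P_v$ is
\begin{equation}\label{eq:A}
A_\Sigma\,\frac{\mathrm d\pi_\Sigma}{c(\pi_\Sigma)^2},\qquad A_\Sigma=\zeta^\star(1)\prod_{\p\in\Sigma}\frac1{\zeta_\p(1)}\prod_{\p\notin\Sigma}\frac1{\zeta_\p(2)\zeta_\p(4)} .
\end{equation}

\subsection{Elements of equidistribution}

A \emph{weight} is a product $w=\prod_{v\in\Sigma}w_v$ of bounded functions $w_v:P_v\to\C$ with two properties:
\begin{itemize}
\item at a split finite place, $w_v$ is a polynomial on each series and vanishes on all but finitely many;
\item at a split infinite place, $w_v$ is Lipschitz in $u$ on each series, with a uniform constant.
\end{itemize}

\begin{theorem}\label{thm:main}
For every weight $w$ and every $Q\geqslant2$,
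\[
\sum_{\pi\in\cA(Q)}w(\pi_\Sigma)=\tfrac12V\mu(w)\,Q^2+O_{w}(\cE(Q)).
\]
\end{theorem}

Theorem \ref{thm:count} is the case where $\Sigma$ is minimal and $w=1$.

\medskip\noindent\textit{Remark.} For $\phi_v\in C_c^\infty(G_v)$, the function $\widehat\phi_v$ is an admissible choice of $w_v$, so Theorem \ref{thm:main} contains \cite[Theorem 5]{Les}. Indeed, $\widehat\phi_v$ is bounded on square-integrable representations by the Plancherel formula, and at a finite place it meets finitely many series. Moreover, $\chi\mapsto\widehat\phi_v(I(\chi))$ is the Mellin transform of a function in $C_c^\infty(F_v^\times)$ and is invariant under $\chi\mapsto\chi^{-1}$. At a finite place it is thus a polynomial. At an infinite place it is entire in $t$, bounded with its derivative on horizontal strips uniformly in $k$, and even if $k=0$. Hence it is uniformly Lipschitz in $u$.

\begin{proof}[Proof of Theorem \ref{thm:equi}, given Theorem \ref{thm:main}]
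Consider the probability measures $\nu_Q=N(Q)^{-1}\sum_{\pi\in\cA(Q)}\delta_\pi$ and $\nu=\mu/\|\mu\|$ on $P$. Theorems \ref{thm:count} and \ref{thm:main} give $\nu_Q(w)\to\nu(w)$ for every weight. By the Weierstrass theorem, every function in $C_c(P_v)$ is a uniform limit of admissible $w_v$. Hence $\nu_Q(\varphi)\to\nu(\varphi)$ for all $\Sigma$ and all $\varphi\in C_c(P_\Sigma)$.

An open set $U\subseteq P$ is an increasing union of cylinders over open subsets of the $P_\Sigma$. The indicator function of each of these is an increasing limit of such functions $\varphi$. Therefore $\liminf\nu_Q(U)\geqslant\nu(U)$. Since $P\to\widehat\Pi$ is continuous, we may apply this to the interior of $X$ and to the interior of its complement. Their $\nu$-measures add up to one, so $\nu_Q(X)\to\nu(X)$.
\end{proof}

In the rest of the article $\Sigma$ and $w$ are fixed, and implied constants may depend on $B$, $\Sigma$, $w$ and $\varepsilon$. The ideals $\n$ and $\q$ are prime to $\Sigma$. We write $\fc^\Sigma(\pi)$ for the conductor ideal of $\pi$ outside $\Sigma$, so that $c(\pi)=N\fc^\Sigma(\pi)\,c(\pi_\Sigma)$.

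\section{Trace formula}\label{sec:trace}

\subsection{Fixed points}

\begin{lemma}\label{lem:fix}
Let $g\in\GL_2(\OO_\p)$, and suppose that $(\tr g)^2-4\det g$ is nonzero, of valuation $n$. For every $j\geqslant1$, the element $g$ has at most $2q^n$ fixed points on $\PP^1(\OO_\p/\p^j)$.
\end{lemma}

\begin{proof}
If $j\leqslant n$, the projective line has at most $2q^n$ points. Let $j>n$. In either standard chart, a fixed point is a root $x$ modulo $\p^j$ of a polynomial $H=aX^2+bX+c\in\OO_\p[X]$ with $b^2-4ac=(\tr g)^2-4\det g$. Since $H'(x)^2=b^2-4ac+4aH(x)$, the valuation of $H'(x)$ is $n/2$. By Hensel's lemma, $x$ is congruent modulo $\p^{j-n/2}$ to a root of $H$, that is, to a fixed point of $g$ on $\PP^1(F_\p)$. There are at most two of these, so the count is at most $2q^{n/2}$.
\end{proof}

\subsection{Old and new forms}

For $v\mid\infty$, let $\|\Ad g_v\|$ be the operator norm for an inner product on the Lie algebra that is invariant under a maximal compact subgroup. Fix a compact subset of $\prod_{\p\in\Sigma}G_\p$. We say that $f\in C_c^\infty(G_\Sigma)$ has \emph{size} $L\geqslant1$ if, on its support, the finite part of $g$ lies in this compact set and $\|\Ad g_v\|\leqslant L$ for all $v\mid\infty$.

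\begin{proposition}\label{prop:trace}
If $f$ has size $L$, then for every $\q$,
\[
\sum_{\substack{\pi\in\cA(G)\\\fc^\Sigma(\pi)=\q}}\widehat f(\pi_\Sigma)=VM(\q)f(1)+O\big(N\q^\varepsilon L^{10d}\|f\|_\infty\big).
\]
\end{proposition}

\begin{proof}
The group $K^\Sigma=\prod_{\p\notin\Sigma}K_\p$ acts transitively on $\PP^1(\OO/\n)$, with stabilizer $K_0(\n)$. Let $T(\n)$ be the trace of $f\otimes\psi(\n)\mathbf 1_{K_0(\n)}$ on $L^2(G(F)\backslash G(\A))$. The quotient is compact, so $T(\n)$ is the integral of the kernel over the diagonal. Replacing the variable $x$ by $xk$ and averaging over $k\in K^\Sigma$, we get
\[
T(\n)=\int_{G(F)\backslash G(\A)}\sum_{\gamma\in G(F)}f\big((x^{-1}\gamma x)_\Sigma\big)\Fix_\n\big((x^{-1}\gamma x)^\Sigma\big)\dd x .
\]
Here $\Fix_\n(g)$ is the number of fixed points of $g$ on $\PP^1(\OO/\n)$ if $g\in K^\Sigma$, and is zero otherwise. The identity contributes $V\psi(\n)f(1)$.

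We may keep $x$ in a fixed compact set. The adjoint action on quaternions of trace zero embeds $G(F)$ in $\GL_3(F)$. If $\gamma$ contributes, the nine entries of $\Ad\gamma$ lie in a fixed fractional ideal and are $O(L)$ in every complex embedding. So $O(L^{9d})$ elements contribute.

Let $\gamma\neq1$ be one of them, and put
\[
\disc\gamma=\frac{\mathrm{trd}(\gamma)^2-4\,\mathrm{nrd}(\gamma)}{\mathrm{nrd}(\gamma)}=\tr\Ad\gamma-3\in F .
\]
This is nonzero, since otherwise $\gamma-\frac12\mathrm{trd}(\gamma)$ would be a nonzero nilpotent element of $B$. It is integral outside $\Sigma$, because $(x^{-1}\gamma x)^\Sigma\in K^\Sigma$. Lemma \ref{lem:fix} and the product formula give
\[
\Fix_\n\big((x^{-1}\gamma x)^\Sigma\big)\leqslant\tau_2(\n)\prod_{\p\notin\Sigma}|\disc\gamma|_\p^{-1}=\tau_2(\n)\prod_{v\in\Sigma}|\disc\gamma|_v\ll\tau_2(\n)L^d .
\]
Hence $T(\n)=V\psi(\n)f(1)+O(\tau_2(\n)L^{10d}\|f\|_\infty)$.

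On the spectral side, a character $\chi\circ\mathrm{nrd}$ contributes only if $\chi$ is unramified outside $\Sigma$. There are finitely many such $\chi$ with $\chi^2=1$, and each contributes at most $\|f\|_1\ll L^d\|f\|_\infty$. Let $T^{\mathrm{new}}(\q)$ be the sum in the statement. By \eqref{eq:cas}, the contribution of $\cA(G)$ to $T(\n)$ is $(\tau_2\star T^{\mathrm{new}})(\n)$. Convolving with $\lambda_2$ and using the divisor bound finishes the proof.
\end{proof}

\section{Test functions}\label{sec:test}

\subsection{Ramified places and finite places}

Let $v\in R$ and $\pi_v\in\widehat G_v$. By Schur orthogonality, the function $f=\overline{\tr\pi_v}/\vol(G_v)$ satisfies
\begin{equation}\label{eq:ram}
\widehat f=\mathbf 1_{\{\pi_v\}},\qquad\|f\|_\infty=f(1)=\text{the Plancherel mass of $\pi_v$}.
\end{equation}

\begin{lemma}\label{lem:finite}
Let $\p\notin R$, and let $H$ be a polynomial on a series $\cS\subset P_\p$. There is $f\in C_c^\infty(G_\p)$ such that $\widehat f=H$ on $\cS$ and $\widehat f=0$ on the rest of $P_\p$.
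\end{lemma}

\begin{proof}
The Grothendieck group of representations of finite length has a basis consisting of the square-integrable representations and all the $I(\chi)$, reducible or not, with $\chi$ taken up to inversion. By the trace Paley--Wiener theorem \cite{BDK}, a linear form on this group is some $\widehat f$ provided it is supported on finitely many Bernstein components and is regular in $\chi$ on the $I(\chi)$. If $\cS$ is a point, assign the value $H$ to it. Otherwise assign the value given by the polynomial $H$ to every $I(\chi)$ for which $\chi^{\pm1}$ has the restriction defining $\cS$. Assign zero to the other basis elements.
\end{proof}

\subsection{Split infinite places}

Let $\mathrm{PW}_\rho$ be the space of Fourier transforms of smooth functions supported in $[-\rho,\rho]$. These are the entire functions with $h(\xi)\ll_n(1+|\xi|)^{-n}e^{\rho|\operatorname{Im}\xi|}$ for all $n$. Fix an even $\kappa\in\mathrm{PW}_1$ that is nonnegative on $\R$, with $\kappa(0)>0$ and $\int\kappa=1$. Put $\kappa_\rho(\xi)=\rho\kappa(\rho\xi)$.

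\begin{lemma}\label{lem:arch}
Let $v$ be a split infinite place and $\cS\subset P_v$ a series of index $k$. Let $\rho\geqslant1$ and $y\in\R$, with $y=0$ if $\cS$ is a point. There is $f\in C_c^\infty(G_v)$ such that $\widehat f$ vanishes on $P_v\smallsetminus\cS$, and on $\cS$
\[
\widehat f=\begin{cases}
\kappa_\rho(u-y)+\kappa_\rho(-u-y)&\text{if $k=0$,}\\
1&\text{if $k\geqslant1$ and $v$ is real,}\\
\kappa_\rho(u-y)&\text{if $k\geqslant1$ and $v$ is complex.}
\end{cases}
\]
Moreover, $\|\Ad g\|\leqslant e^{O(\rho)}$ on the support of $f$, and $\|f\|_\infty\ll\rho\,(1+k+|y|)^{2d_v}$.
\end{lemma}

\begin{proof}
\emph{Functions of the Casimir element.} Let $\Delta$ be the Laplacian of the left-invariant metric on $G_v$ given by the Killing form and the Cartan involution. Scale it so that it acts as $\Omega+b_\sigma$ on vectors of $K_v$-type $\sigma$, where $b_\sigma$ is a constant. Let $h\in\mathrm{PW}_\rho$ be even. Then $h(\sqrt\Delta)$ is a superposition of the wave operators $\cos(s\sqrt\Delta)$ with $|s|\leqslant\rho$. By finite propagation speed \cite{CGT}, it is convolution with a smooth function $\Phi$ supported in the ball of radius $\rho$. If $\Delta\varphi=\xi^2\varphi$, then $\cos(s\xi)\varphi$ solves the wave equation, so this operator multiplies $\varphi$ by $h(\xi)$. Taking for $\varphi$ a matrix coefficient of $\pi\in P_v$, we see that $\pi(\Phi)$ acts on vectors of type $\sigma$ by $h(\sqrt{\Omega(\pi)+b_\sigma})$.

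For real $b$, the function $h(\sqrt{\xi^2+b})$ is again an even element of $\mathrm{PW}_\rho$, because one of the two square roots is within $|b|^{1/2}$ of $\xi$. We may therefore replace $b_\sigma$ by any real $a$. Let $e_\sigma$ be the measure $\overline{\tr\sigma}\dd k$ on $K_v$, where $\mathrm dk$ has mass one. Convolving with $e_\sigma$ and taking linear combinations gives the following. For every linear combination $e$ of the $e_\sigma$ there is $f_h\in C_c^\infty(G_v)$, with $\|\Ad g\|\leqslant e^{O(\rho)}$ on its support, such that
\[
\pi(f_h)=h(\xi(\pi))\,\pi(e),\qquad\xi(\pi)=\sqrt{\Omega(\pi)+a}.
\]

\emph{Selecting the series.} Both the trace and the trace norm of $\pi(e_\sigma)$ equal $\dim\operatorname{Hom}_{K_v}(\sigma,\pi)$. If $k\geqslant1$, take $e=e_{\sigma_k}-e_{\sigma_{k-1}}$. If $k=0$, take $e=e_\sigma$, where $\sigma$ is the one-dimensional $K_v$-type of $\cS$. By \eqref{eq:Ktypes},
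\[
\tr\pi(e)=\mathbf 1_\cS(\pi),\qquad\|\pi(e)\|_1\leqslant2\cdot\mathbf 1_{k(\pi)\leqslant k}.
\]
In the three cases of the lemma take $a=0$, $a=k^2-k$ and $a=k^2-1$ respectively. The table shows that $\xi=|u|$ on $\cS$, and that $\xi(\pi)\geqslant|t(\pi)|$ for every tempered $\pi$ of index at most $k$.

In the first case take $f=f_h$ with $h(\xi)=\kappa_\rho(\xi-y)+\kappa_\rho(-\xi-y)$. In the second take $f=f_h$ with $h=\kappa/\kappa(0)$. In the third write $\kappa_\rho(\xi-y)=h_0(\xi)+\xi h_1(\xi)$ with $h_0,h_1$ even in $\mathrm{PW}_\rho$, and take $f=f_{h_0}+k^{-1}\Omega'f_{h_1}$. Then
\[
\pi(f)=\Big(h_0(\xi)+\frac{k(\pi)\,t(\pi)}{k}\,h_1(\xi)\Big)\pi(e).
\]
On $\cS$ the scalar equals $\kappa_\rho(t-y)$. For tempered $\pi$ of index at most $k$, its modulus is at most $|h_0(\xi)|+|\xi h_1(\xi)|\leqslant\kappa_\rho(\xi-y)+\kappa_\rho(-\xi-y)$.

\emph{The sup norm.} In all three cases, Plancherel inversion now gives
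\[
\|f\|_\infty\leqslant\int\|\pi(f)\|_1\dd\pi\ll\rho\int_{k(\pi)\leqslant k}\big(1+\big|\xi(\pi)-|y|\big|\big)^{-5}\dd\pi .
\]
Put $T=1+k+|y|$. By \eqref{eq:pl}, the range $|t|\leqslant2T$ contributes $O(\rho T^{2d_v})$. Outside it we have $\xi-|y|\geqslant|t|/2$, so the dyadic ranges $|t|\asymp2^iT$ contribute $O(\rho\sum_i(2^iT)^{2d_v-5})=O(\rho)$.
\end{proof}

\section{Final estimates}\label{sec:final}

\subsection{From smooth to sharp counts}

On $\R^r$ we use the sup norm and write $\kappa_\rho(y)=\prod_i\kappa_\rho(y_i)$. A Borel subset $E$ of a cube $J$ is \emph{monotone} if, after changing the signs of some coordinates, $E=J\cap E'$ for a set $E'\subseteq\R^r$ that is stable under decreasing any coordinate.

\begin{lemma}\label{lem:smooth}
Let $J\subset\R^r$ be a cube of side $\frac12$ and center $y_0$, and put $p(y)=(1+|y-y_0|)^{4r}$. Let $W$ vanish outside a monotone set $E\subseteq J$, and be $1$-Lipschitz and bounded by $1$ on $E$. Let $\rho\geqslant1$, and let $m,m_0$ be positive measures on $\R^r$ with
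\[
|m*\kappa_\rho-m_0*\kappa_\rho|\leqslant\alpha\,p,\qquad m_0*\kappa_\rho\leqslant\alpha_0\,p .
\]
Then $m(W)-m_0(W)\ll_r\alpha+\alpha_0/\rho$.
\end{lemma}

\begin{proof}
Let $\osc_\eta(u)$ be the diameter of the set of values of $W$ on the open cube $\{u':|u'-u|<\eta\}$. We claim that
\begin{equation}\label{eq:osc}
\int\osc_\eta(u)\,p(u)\dd u\ll\eta(1+\eta)^{5r}.
\end{equation}
The function $\osc_\eta$ is bounded and supported within distance $\eta$ of $J$, which settles the case $\eta\geqslant1$. For $\eta<1$ we have $\osc_\eta(u)\leqslant2\eta$, unless the cube around $u$ meets both $J$ and its complement, or both $E'$ and its complement. The first event has measure $O(\eta)$. The second implies $u-\eta\mathbf 1\in E'$ and $u+\eta\mathbf 1\notin E'$, where $\mathbf 1=(1,\dots,1)$. On each line parallel to $\mathbf 1$ this confines $u$ to a segment of length $O(\eta)$. The claim follows.

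Set $g=\sum_{n\geqslant1}n^{-5r-3}\osc_{(n+1)/\rho}$, so that $\int gp\ll1/\rho$ by \eqref{eq:osc}. Since $\kappa$ decays rapidly, whenever $|u'-u|\leqslant1/\rho$ we have
\[
|W(u)-W*\kappa_\rho(u)|\ll\sum_{n\geqslant1}n^{-5r-3}\osc_{n/\rho}(u)\leqslant g(u').
\]
Averaging over these $u'$ against $\kappa_\rho(u-u')$ gives $|W-W*\kappa_\rho|\ll g*\kappa_\rho$. As $m$ and $m_0$ are positive and $\kappa$ is even,
\begin{align*}
|m(W)-m_0(W)|&\ll|(m-m_0)(W*\kappa_\rho)|+(m+m_0)(g*\kappa_\rho)\\
&\leqslant\alpha\int|W|p+(\alpha+2\alpha_0)\int gp\ll\alpha+\alpha_0/\rho.\qedhere
\end{align*}
\end{proof}

\subsection{Counting at a fixed level}

Cut each continuous archimedean series into the pieces $u\in(\frac n2,\frac{n+1}2]$, and leave the other series whole. At split finite places keep only the finitely many series on which $w_v$ is not identically zero. A \emph{cell} is a product $J=\prod_{v\in\Sigma}J_v$ of such pieces. Put
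\[
c(J_v)=\inf_{J_v}c,\qquad c(J)=\prod_{v\in\Sigma}c(J_v),\qquad\beta(J)=\prod_{v\in R}\int_{J_v}\mathrm d\pi_v\prod_{v\mid\infty,\ v\notin R}c(J_v).
\]
By \eqref{eq:c}, a split infinite place has $O(Y^{1/2})$ pieces with $c(J_v)\leqslant Y$. Together with Lemma \ref{lem:conv} at the places of $R$, this gives
\begin{equation}\label{eq:beta}
\sum_J\frac{\beta(J)}{c(J)^s}<\infty\qquad\text{for $s>\tfrac32$, and for $s>1$ if $B$ is totally definite.}
\end{equation}

\begin{proposition}\label{prop:cell}
Let $J$ be a cell, $Y>0$ and $E=\{\pi_\Sigma\in J:c(\pi_\Sigma)\leqslant Y\}$. Uniformly in $J$, $Y$ and $\q$,
\[
\sum_{\substack{\fc^\Sigma(\pi)=\q\\\pi_\Sigma\in E}}w(\pi_\Sigma)=VM(\q)\int_Ew\dd\pi_\Sigma+
\begin{cases}
O(\beta(J)N\q^\varepsilon)&\text{if $B$ is totally definite,}\\
O(\beta(J)N\q/\log(2N\q))&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\cS\supseteq J$ be the corresponding product of series, and suppose that $r$ of its factors are continuous archimedean series. Write $w=w'w''$, where $w'$ collects these $r$ places. Each factor of $w''$ is a bounded constant or one of finitely many polynomials. A polynomial on a series is a linear combination of nonnegative ones, so we may assume that all these factors are nonnegative.

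For $y\in\R^r$ and $\rho\geqslant1$, let $f_y$ be the tensor product of the test functions of \eqref{eq:ram}, Lemma \ref{lem:finite} and Lemma \ref{lem:arch}. We choose them so that $\widehat f_y$ vanishes on $P_\Sigma\smallsetminus\cS$, and equals on $\cS$ the product of $w''$ and of the $r$ kernels of Lemma \ref{lem:arch}. Only finitely many functions occur at split finite places, so $f_y$ has size $e^{O(\rho)}$ with respect to a fixed compact set. Identify the $r$ continuous factors of $J$ with a cube in $\R^r$, and let $p$ be as in Lemma \ref{lem:smooth}. By \eqref{eq:c},
\[
\|f_y\|_\infty\ll\rho^d\beta(J)\,p(y).
\]

If $r=0$, then $E$ is empty or equal to $J$. Proposition \ref{prop:trace} with $\rho=1$ gives the error $O(\beta(J)N\q^\varepsilon)$. This settles the totally definite case.

Let $r\geqslant1$. Restrict to $\cS$ the positive measures
\[
w''\sum_{\fc^\Sigma(\pi)=\q}\delta_{\pi_\Sigma}\qquad\text{and}\qquad VM(\q)\,w''\dd\pi_\Sigma ,
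\]
and push them to $\R^r$ by the coordinates $u$. Add their reflections in the coordinates of index $0$, and call the results $m$ and $m_0$. The reflected copies do not meet the cube, where these coordinates are positive. By construction,
\[
m*\kappa_\rho(y)=\sum_{\fc^\Sigma(\pi)=\q}\widehat f_y(\pi_\Sigma),\qquad m_0*\kappa_\rho(y)=VM(\q)f_y(1).
\]
Proposition \ref{prop:trace} gives the first hypothesis of Lemma \ref{lem:smooth}, with $\alpha\ll N\q^{1/4}e^{b\rho}\beta(J)$ for a constant $b>0$. By \eqref{eq:c} and \eqref{eq:pl}, the measure $m_0$ has density $O(N\q\,\beta(J)\,p)$. This gives the second hypothesis, with $\alpha_0\ll N\q\,\beta(J)$.

On the cube, $c$ is a product of positive monotone functions of the separate coordinates, so $E$ is monotone. Apply Lemma \ref{lem:smooth} to a fixed multiple of $w'\mathbf 1_E$, with $\rho=1+(\log N\q)/2b$. The error is $O(\beta(J)(N\q^{3/4}+N\q/\rho))$, as required.
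\end{proof}

\subsection{Summing over levels}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\varepsilon\leqslant\frac13$. Apply Proposition \ref{prop:cell} with $Y=Q/N\q$, and sum over all $J$ and $\q$ with $N\q\leqslant Q/c(J)$. For the other pairs, $E$ is empty. The left-hand sides add up to $\sum_{\pi\in\cA(Q)}w(\pi_\Sigma)$.

\emph{Identity contribution.} The main terms add up to
\begin{equation}\label{eq:id}
V\int_{P_\Sigma}w(\pi_\Sigma)\sum_{N\q\leqslant Q/c(\pi_\Sigma)}M(\q)\dd\pi_\Sigma .
\end{equation}
Put $\theta=2-\delta_F$ if $F\neq\Q$, and $\theta=1+\varepsilon$ if $F=\Q$. Landau's theorem \cite{Lan} states that $\OO$ has $\zeta^\star(1)Y+O(Y^{1-\delta_F})$ ideals of norm at most $Y$. By partial summation,
\[
\sum_{N\fa\leqslant Y}N\fa=\tfrac12\zeta^\star(1)Y^2+O(Y^\theta),
\]
and this holds trivially for $0<Y<1$ as well. By \eqref{eq:M}, the restriction of $M$ to ideals prime to $\Sigma$ is the convolution of the norm with the coefficients of
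\[
\prod_{\p\in\Sigma}\zeta_\p(s-1)^{-1}\prod_{\p\notin\Sigma}\zeta_\p(s)^{-1}\zeta_\p(2s)^{-1}.
\]
This series converges absolutely at $s=\theta>1$ and equals $A_\Sigma/\zeta^\star(1)$ at $s=2$. Hence $\sum_{N\q\leqslant Y}M(\q)=\frac12A_\Sigma Y^2+O(Y^\theta)$ for all $Y>0$. By \eqref{eq:A} and Lemma \ref{lem:conv} with $s=\theta$, the expression \eqref{eq:id} equals $\frac12V\mu(w)Q^2+O(Q^\theta)$.

\emph{Error terms.} If $B$ is totally definite, \eqref{eq:beta} bounds their sum by
\[
\sum_J\beta(J)\Big(\frac Q{c(J)}\Big)^{1+\varepsilon}\ll Q^{1+\varepsilon}\leqslant Q^\theta .
\]
Otherwise it bounds their sum by
\[
\sum_{c(J)\leqslant Q}\beta(J)\frac{(Q/c(J))^2}{\log(2Q/c(J))}\ll\frac{Q^2}{\log Q}\sum_J\frac{\beta(J)\log(2c(J))}{c(J)^2}\ll\frac{Q^2}{\log Q}.
\]
In every case the total error is $O(\cE(Q))$. This proves Theorem \ref{thm:main}, and with it Theorems \ref{thm:count} and \ref{thm:equi}.
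\end{proof}

\section{Sato--Tate corollary}\label{sec:ST}

For $\p\notin R$, the projection of $\mu/\|\mu\|$ to $\widehat G_\p$ is the normalization of $c(\pi_\p)^{-2}\dd\pi_\p$. By Lemma \ref{lem:conv}, this measure has total mass $1+O(1/q)$. Its unramified part has mass one and is given \cite{Serre} by
\[
\frac{q+1}{\pi}\,\frac{\sqrt{1-x^2/4}}{(q^{1/2}+q^{-1/2})^2-x^2}\dd x,\qquad|x|\leqslant2 .
\]
Letting $q\to\infty$ proves Corollary \ref{cor:ST}. \qed

\begin{thebibliography}{99}

\bibitem{7s} M. Ab\'ert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault and I. Samet, \textit{On the growth of $L^2$-invariants for sequences of lattices in Lie groups}, Ann. of Math. 185 (2017), 711--790.

\bibitem{BDK} J. Bernstein, P. Deligne and D. Kazhdan, \textit{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986), 180--192.

\bibitem{BLM} F. Brumley, D. Lesesvre and D. Mili\'cevi\'c, \textit{Conductor zeta function for the $\GL(2)$ universal family}, arXiv:2105.02068.

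\bibitem{BM} F. Brumley and D. Mili\'cevi\'c, \textit{Counting cusp forms by analytic conductor}, arXiv:1805.00633.

\bibitem{Bump} D. Bump, \textit{Automorphic Forms and Representations}, Cambridge University Press, 1997.

\bibitem{Cas} W. Casselman, \textit{On some results of Atkin and Lehner}, Math. Ann. 201 (1973), 301--314.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \textit{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CD} L. Clozel and P. Delorme, \textit{Le th\'eor\`eme de Paley--Wiener invariant pour les groupes de Lie r\'eductifs II}, Ann. Sci. \'Ec. Norm. Sup\'er. 23 (1990), 193--228.

\bibitem{Col} L. Colzani, G. Gigante and G. Travaglini, \textit{Trigonometric approximation and a general form of the Erd\H os--Tur\'an inequality}, Trans. Amer. Math. Soc. 363 (2011), 1101--1123.

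\bibitem{DW} D. DeGeorge and N. Wallach, \textit{Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$}, Ann. of Math. 107 (1978), 133--150.

\bibitem{IS} H. Iwaniec and P. Sarnak, \textit{Perspectives on the analytic theory of $L$-functions}, Geom. Funct. Anal., Special Volume (2000), 705--741.

\bibitem{JL} H. Jacquet and R. P. Langlands, \textit{Automorphic Forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{Knapp} A. W. Knapp, \textit{Representation Theory of Semisimple Groups}, Princeton University Press, 1986.

\bibitem{Lan} E. Landau, \textit{Einf\"uhrung in die elementare und analytische Theorie der algebraischen Zahlen und der Ideale}, Teubner, 1918.

\bibitem{Les} D. Lesesvre, \textit{Counting and equidistribution for quaternion algebras}, arXiv:1810.02787. Theorem numbers refer to the arXiv version.

\bibitem{Palm} M. Palm, \textit{Explicit $\GL(2)$ trace formulas and uniform, mixed Weyl laws}, arXiv:1212.4282.

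\bibitem{Sau} F. Sauvageot, \textit{Principe de densit\'e pour les groupes r\'eductifs}, Compositio Math. 108 (1997), 151--184.

\bibitem{Serre} J.-P. Serre, \textit{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997), 75--102.

\end{thebibliography}

\end{document}
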